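\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bd}{\mathbf d}
\newcommand{\mom}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
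\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A fluid and a Koiter shell: $C^1$ boundary at all times]{Weak solutions with $C^1$ boundary at all positive times for a Newtonian fluid interacting with a linearly elastic Koiter shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lengeler and R\r u\v zi\v cka constructed weak solutions for a three-dimensional incompressible Newtonian fluid bounded by a clamped, undamped Koiter shell. The energy does not control the slope of the shell, and the fluid domain was known to be Lipschitz only at almost every time. We prove that, for every weak solution, the domain is of class $C^1$ at every positive time. The slope is at most $C\sqrt{\log(2+1/t)}$, where $C$ depends only on the energy bounds and the geometry. This rate is optimal.
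\end{abstract}

\maketitle

\section{Introduction}

Weak solutions for a viscous incompressible fluid bounded by a thin elastic wall were obtained for damped plates in \cite{CDEG} and for undamped plates in \cite{G}. Lengeler and R\r u\v zi\v cka \cite{LR} proved their existence for an undamped Koiter shell of general shape, for as long as the displacement $\eta$ stays below a bound fixed by the reference geometry. Their solutions satisfy $\eta\in L^\infty(H^2)$. On a surface, $H^2$ just fails to embed into the Lipschitz functions, and much of \cite{LR} deals with the resulting losses in the trace and embedding theorems.

Muha and Schwarzacher \cite{MS} showed that the viscosity of the fluid gives $\eta\in L^2(H^{2+\vartheta})$ for $\vartheta<1/2$. They treat a nonlinear shell and remark that the argument carries over to the setting of \cite{LR}. Hence the boundary is Lipschitz at almost every time. Bounds on the slope that are uniform in time have remained a hypothesis. For instance, the regularity and uniqueness criteria of Breit, Mensah, Schwarzacher and Su \cite{BMSS1} assume $\eta\in L^\infty(C^1)$ and $\eta\in L^\infty(C^{0,1})$, respectively, even though their shell is damped. The roughness of the boundary is also an obstacle to partial regularity \cite{B}. Strong solutions of the undamped problem are known for short times \cite{BMSS2}. They cannot be global in general, since the Navier--Stokes equations with a smooth force have compactly supported solutions that blow up; see the account of OpenAI's construction in \cite{LeiRen}.

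We show that no hypothesis is needed. Under the assumptions of \cite{LR}, every weak solution has a $C^1$ boundary at every positive time, including the times at which the fluid is singular. Moreover, the slope satisfies an a-priori estimate with the optimal rate as $t\to0$. We use neither damping of the shell, nor smallness, nor additional regularity of the data, nor an energy inequality. The existence statement itself is taken from \cite{LR}, and we do not extend the lifespan.

The paper is arranged as follows. The rest of this section describes the model and the idea of the proof. In Section 2 we construct a solenoidal lifting adapted to the slope and estimate the quadratic forces. The main result is stated in Section 3. In Subsection 3.1 we transform the system, and in Subsection 3.2 we estimate the time increments of the momentum of the fluid. Subsection 3.3 shows that the linear forces dissipate energy at each frequency, and Subsection 3.4 sums over the frequencies. The appendix contains two lemmas on the clamped shell without fluid.

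\subsection{Koiter's energy}
As in \cite{LR}, $\Omega\subset\R^3$ is a bounded domain of class $C^4$ with boundary $\Sigma$ and outer normal $\bnu$. The surface $\Sigma$ consists of a rigid part, which meets each of its components, and a compact elastic part $M$ with $C^{1,1}$ boundary. Functions on $M$ are extended by zero. We write $H^\vartheta=H^\vartheta(\Sigma)$, and $\norm\cdot$ and $(\cdot,\cdot)$ always refer to $L^2$. The elastic energy of the displacement $\eta\bnu$ is $\frac12k(\eta,\eta)$, where
\[
k(\eta,\eta)=\int_M\epsilon_0\,\mathcal C(\eta\,\mathrm{II})+\frac{\epsilon_0^3}3\,\mathcal C(\nabla^2\eta-\eta\,\mathrm{II}^2)\,dA .
\]
Here $\mathrm{II}$ is the second fundamental form, $2\epsilon_0$ is the thickness, and $\mathcal C(X)=\frac{4\lambda_S\mu_S}{\lambda_S+2\mu_S}(\operatorname{tr}X)^2+4\mu_S|X|^2$ with the Lam\'e constants $\lambda_S,\mu_S$. The form $k$ is coercive on $H^2_0(M)$. Let $D$ be the positive self-adjoint operator on $L^2(M)$ with $\dom D^2=H^2_0(M)$ and $\norm{D^2\eta}^2=k(\eta,\eta)$.

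The letters $N,K,K'$ denote numbers in $\{1,2,4,\dots\}$. Let $\Pi_N$ be the spectral projection of $D$ for $[N,2N)$, or for $[0,2)$ if $N=1$. Define $P_K$ in the same way for $(-\Delta_\Sigma)^{1/2}$. The Besov space $B^\vartheta_{2,1}(\Sigma)$ has the norm $\sum_KK^\vartheta\norm{P_K\,\cdot\,}$, and $B^2_{2,1}(\Sigma)\subset C^1(\Sigma)$. We call a function on $M$ \emph{$N$-localized} if it lies in the spectral subspace of $D$ for $[N/2,3N]$, or for $[0,3]$ if $N=1$.

\subsection{Statement of the problem}
Let $\kappa$ be maximal such that $(q,s)\mapsto q+s\bnu(q)$ is a diffeomorphism on $\Sigma\times(-\kappa,\kappa)$. Its Jacobian $\gamma(s)>0$ is a quadratic polynomial in $s$ with coefficients in $C^2(\Sigma)$. For continuous $\eta$ with $|\eta|<\kappa$, the domain $\Omega_\eta$ is obtained from $\Omega$ by replacing $\{s<0\}$ with $\{s<\eta(q)\}$ in this tubular neighborhood. We put $\Phi_\eta(q)=q+\eta(q)\bnu(q)$, $I=(0,T)$ and $\Omega^I_\eta=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$. With the stress $\mathbb T=\nabla\bu+\nabla\bu^T-\pi\,\mathrm{id}$ and the outer normal $\bnu_\eta$ of $\Omega_\eta$, the system is
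\begin{equation}\label{eq:sys}
\begin{aligned}
\pa_t\bu+(\bu\cdot\nabla)\bu-\dv\mathbb T&=\ff,\quad\dv\bu=0&&\text{in }\Omega^I_\eta,\\
\bu\circ\Phi_\eta&=\pa_t\eta\,\bnu&&\text{on }I\times\Sigma,\\
\pa_t^2\eta+D^4\eta&=g-\bnu\cdot(\mathbb T\bnu_\eta)\circ\Phi_\eta\,|\det d\Phi_\eta|&&\text{on }I\times M .
\end{aligned}
\end{equation}
The shell is clamped along $\pa M$, and $(\bu,\eta,\pa_t\eta)=(\bu_0,\eta_0,\eta_1)$ at $t=0$.

\subsection{Formal a-priori estimates}
Smooth solutions satisfy
\[
\frac12\frac d{dt}\big(\norm\bu^2+\norm{\pa_t\eta}^2+k(\eta,\eta)\big)+\norm{\nabla\bu}^2=(\ff,\bu)+(g,\pa_t\eta).
\]
We introduce the complex amplitude of the shell and the sizes of its dyadic parts,
\[
z=\pa_t\eta+iD^2\eta,\qquad A_N(t)=\norm{\Pi_Nz(t)}.
\]
The energy controls $\sum_NA_N^2$. By Lemma \ref{lem:spec},
\begin{equation}\label{eq:besov}
\norm\eta_{C^1}+\norm\eta_{B^2_{2,1}}+\norm{\pa_t\eta}_{B^0_{2,1}}\le C\sum_NA_N ,
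\end{equation}
so we have to pass from $\ell^2$ to $\ell^1$.

The force of the fluid has a quadratic and a linear part, and both are critical for this purpose. Quadratic terms gain $\ell^1$ summability, as is familiar from the Navier--Stokes equations in the whole space \cite{CL}. In our problem the constant in this gain depends on the slope $\Lambda$. This leads to an inequality of the type $\Lambda'\le C\Lambda^n\norm{\nabla\bu}^2$, which allows blow-up if $n>1$. We reach $n=1$ by lifting a wave of frequency $N$ into a layer of thickness $\Lambda/N$ instead of $1/N$.

The linear part is only square summable, so we use its sign. We divide a layer along the wall into small cells. On most of them the fluid is almost a Stokes flow in a half-space, and there it extracts energy from each frequency of the shell. The remaining cells are few, and dispersion prevents a wave from staying on them. Here, as in \cite{BGT}, we use dispersion on time intervals whose length depends on the frequency.

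\section{Variable domains}

Throughout this section $\eta\in H^2_0(M)$, $\norm\eta_{L^\infty}\le\alpha<\kappa$ and $\norm\eta_{H^2}\le\cE$. The constants in $\lesssim$ may depend on $\Omega$, $M$, $k$, $\alpha$ and $\cE$, but not on the slope of $\eta$. The letter $n$ denotes an absolute exponent which may change from line to line.

We abbreviate $\gamma=\gamma(\eta)$, fix a nonnegative $\psi\in H^2_0(M)\setminus\{0\}$ and put
\[
\ell(\beta)=\frac{(\gamma,\beta)}{(\gamma,\psi)},\qquad Q\beta=\beta-\ell(\beta)\psi .
\]
Then $(\gamma,Q\beta)=0$. The operator $Q$ and multiplication by $\gamma^{\pm1}$ are bounded on $H^\vartheta$ for $|\vartheta|\le2$. We use the following facts from \cite[Section 2]{LR}.
\begin{itemize}
\item[(F1)] $H^1(\Omega_\eta)$ embeds into $L^p(\Omega_\eta)$ for $p<6$, and the trace $\bu\mapsto\bu\circ\Phi_\eta$ is bounded from $H^1(\Omega_\eta)$ to $H^{1/4}$.
\item[(F2)] If $(\gamma,\beta)=0$, then $\beta\bnu$ has a solenoidal extension $\F_\eta\beta$ to a fixed regular domain containing $\Omega_\eta$. The map $\F_\eta$ is bounded from $L^2$ to $L^2$ and from $H^1$ to $H^1$. For time-dependent $\eta$ in the energy class it preserves continuity in time, and its explicit formula gives $\norm{\pa_t\F_\eta\beta}\lesssim\norm{\pa_t\beta}+\norm{\pa_t\eta}\norm\beta_{L^\infty}$.
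\item[(F3)] Solenoidal fields with compact support in $\Omega_\eta$ are $L^2$-dense among the solenoidal fields with vanishing normal trace.
\end{itemize}

We replace the Hanzawa transform by a regularizing map of Dahlberg--Kenig--Ne\v cas--Stein type; cf.\ \cite{D}. Fix a finite atlas of $\Sigma$ with coordinates $y\in\R^2$, a subordinate partition of unity $(\psi_i)$, and a radial mollifier $\omega$ supported in the unit disc. For a kernel $F$ let $F_r=r^{-2}F(\cdot/r)$. Choose $\varrho\in C_c^\infty((-\kappa,0])$ with $\varrho(0)=1$ and $\alpha\norm{\varrho'}_{L^\infty}<1$. For small $r_0>0$ put
\[
E\xi(q+s\bnu)=\varrho(s)\sum_i\big(\omega_{r_0|s|}*(\psi_i\xi)\big)(q),
\]
where each convolution is taken in its chart, and extend $E\xi$ by zero to $\Omega$. By Plancherel's theorem, $E$ maps $H^\vartheta$ to $H^{\vartheta+1/2}(\Omega)$ for $0\le\vartheta\le2$. For $j=0,1,2$ we have
\begin{equation}\label{eq:E}
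\norm{E\xi}_{W^{j,3}(\Omega)}+\sup_s\norm{\nabla^jE\xi(\cdot,s)}\lesssim\norm\xi_{H^j},\qquad\norm{E\xi}_{C^1}\lesssim\norm\xi_{C^1}.
\end{equation}

\begin{Lemma}
Let $\theta=E\eta$ and $\Psi=\mathrm{id}+\theta\bnu$. If $r_0=r_0(\alpha,\cE)$ is small, then $\Psi$ is a homeomorphism from $\overline\Omega$ onto $\overline{\Omega_\eta}$, $|\pa_s\theta|<1$, and $1\lesssim\det\nabla\Psi\lesssim1$.
\end{Lemma}
\begin{proof}
Since $\nabla\hat\omega(0)=0$, the Cauchy--Schwarz inequality in Fourier space gives $\norm{\pa_r\omega_r*\xi}_{L^\infty}\le C\norm\xi_{H^2}$, uniformly in $r$. Hence $|\pa_s\theta|\le\alpha\norm{\varrho'}_{L^\infty}+Cr_0\cE<1$. So $s+\theta$ increases along each normal and ends at the value $\eta$. Finally, $\det\nabla\Psi=(1+\pa_s\theta)\gamma(s+\theta)/\gamma(s)$.
\end{proof}

For the rest of the section let $\eta\in C^1$ and $\Lambda=2+\norm\eta_{C^1}$. For a field $\bw$ on $\Omega$ let
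\[
\tilde\bw=\big((\det\nabla\Psi)^{-1}\nabla\Psi\,\bw\big)\circ\Psi^{-1}
\]
be its Piola transform. By \eqref{eq:E}, this map and its inverse have norm $\lesssim\Lambda^n$ on $L^p$ and on $H^1$. They preserve solenoidal fields, and the trace $\gamma\beta\bnu$ of $\bw$ corresponds to the trace $\beta\bnu$ of $\tilde\bw$.

Let $\bu=\tilde\bv\in H^1(\Omega_\eta)$ have the trace $\xi\bnu$, with $\norm\bu+\norm\xi\le\cE$, and let $\sigma\ge1+\norm{\nabla\bu}$. Put $\bW=(E\xi\,\bnu)\circ\Psi^{-1}$ and
\begin{align*}
a(\bw)&=\int_{\Omega_\eta}\nabla\bu:\nabla\tilde\bw,\\
c(\bw)&=\int_{\Omega_\eta}(\bu\cdot\nabla)\bu\cdot\tilde\bw-\curl\bu\cdot(\bW\times\tilde\bw)-\int_\Sigma\xi^2\,\bw\cdot\bnu .
\end{align*}
The inequalities of H\"older and Sobolev give $\norm\bv_{H^1}+\norm\xi_{H^{1/2}}\lesssim\Lambda^n\sigma$ and
\begin{equation}\label{eq:ac}
\begin{aligned}
|a(\bw)|&\lesssim\Lambda^n\sigma\norm\bw_{H^1},\qquad|c(\bw)|\lesssim\Lambda^n\sigma^{3/2}\norm\bw_{H^1},\\
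|c(\bw)|&\lesssim\Lambda^n\sigma^2\big(\norm\bw_{L^3}+\norm\bw_{L^2(\Sigma)}\big)\lesssim\Lambda^n\sigma^2\norm\bw^{1/2}\norm\bw_{H^1}^{1/2}.
\end{aligned}
\end{equation}
In the next estimate the dependence on the slope is linear.

\begin{Proposition}\label{prop:lift}
For each $L\ge2$ there is a linear operator $\cS$, independent of $\eta$, which maps functions $\zeta$ on $\Sigma$ with mean zero to solenoidal fields on $\Omega$ with trace $\zeta\bnu$, such that
\[
\norm{\cS\zeta}\lesssim L^n\norm\zeta_{H^{-1/2}},\quad\norm{\cS\zeta}_{H^1}\lesssim L^n\norm\zeta_{H^{1/2}},\quad\norm{\cS\zeta}_{L^\infty}\lesssim\norm\zeta_{L^\infty}.
\]
Let $\cS_\eta\beta=\cS(\gamma Q\beta)$, and let $Y_N$ be the supremum of $|c(\cS_\eta\beta)|$ over all $N$-localized $\beta$ with $\norm\beta\le1$. If $\Lambda\le L$, then
\begin{equation}\label{eq:Y}
\sum_NY_N\lesssim L\sigma^2 .
\end{equation}
The constants do not depend on $L$.
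\end{Proposition}
\begin{proof}
Let $\zeta_i$ be the density of $\psi_i\zeta\,dA$ with respect to $dy$. In the coordinates $(y,s)$ consider
\begin{equation}\label{eq:liftloc}
\big(-L^{-1}(y\omega)_r*\zeta_i,\ \omega_r*\zeta_i\big),\qquad r=|s|/L .
\end{equation}
This field is solenoidal, because $\pa_r\omega_r=-\dv(y\omega)_r$, and it equals $(0,\zeta_i)$ at $s=0$. We move it to $\Omega$ by the Piola transform of the coordinate map, sum over $i$, and multiply by a fixed cutoff in $s$. The divergence of the result has mean zero and is supported in a fixed regular domain $\Omega'\Subset\Omega$. We remove it by Bogovski\u\i's operator on $\Omega'$, which maps $L^p$ to $W^{1,p}_0$ for $1<p<\infty$ \cite{Ga}. This defines $\cS$. The three bounds follow from Plancherel's theorem and Young's inequality.

For $\beta$ as in the definition of $Y_N$, Lemma \ref{lem:spec} gives $\norm{\gamma Q\beta}_{H^{\pm1/4}}\lesssim N^{\pm1/4}$. Thus $\norm{P_K(\gamma Q\beta)}\lesssim\min(K/N,N/K)^{1/4}$. It therefore suffices to prove
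\[
\sum_K|c(\cS\zeta^K)|\lesssim L\sigma^2
\]
for arbitrary $\zeta^K=P_K\zeta^K$ with mean zero and $\norm{\zeta^K}\le1$. Let $h_K(s)$ be one of the convolutions in \eqref{eq:liftloc} for $\zeta=\zeta^K$. Since $\norm{\zeta^K_i}_{H^j}\lesssim K^j$ for $|j|\le2$, we have
\begin{equation}\label{eq:h}
\norm{h_K(s)}+K^{-1}\norm{h_K(s)}_{L^\infty}\lesssim(1+K|s|/L)^{-2}.
\end{equation}
So the Bogovski\u\i\ correction has $H^1$ norm $\lesssim\min(1,L/K)$. On $\Omega'$ we have $|\nabla\Psi|\lesssim1$. By (F1) and \eqref{eq:E}, $\norm\bu_{L^3}+\norm\bW_{L^3}\lesssim\sigma$. Hence all corrections together contribute $\lesssim\sigma^2\log L$.

The matrix $\nabla\Psi$ stretches tangential vectors by at most $C\Lambda\le CL$, and normal vectors by at most $2$. Therefore the Piola transform of \eqref{eq:liftloc}, composed with $\Psi$, is bounded by a sum of terms $C|h_K|$. The remaining volume integrals are thus bounded by finitely many terms
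\[
C\sigma\,\Big\|\sum_K|Fh_K|\Big\|,
\]
where $F$ is $E\xi$ or a component of $\bu\circ\Psi$, multiplied by a cutoff in $(y,s)$.

Let $F_{K'}$ be the Littlewood--Paley pieces of $F$ with respect to $y$, and put
\[
\mu_{K'}^2=K'\sup_s\norm{F_{K'}(s)}^2\le2K'\norm{F_{K'}}\norm{\pa_sF_{K'}}.
\]
For the components of $\bu\circ\Psi$ we have $\norm{\nabla_yF}\lesssim\Lambda\sigma$ and $\norm F+\norm{\pa_sF}\lesssim\sigma$. Hence $\sum\mu_{K'}^2\lesssim\Lambda\sigma^2$. In particular $\norm\xi_{H^{1/2}}^2\lesssim\Lambda\sigma^2$, and so the same bound for $\sum\mu_{K'}^2$ holds for $E\xi$. By Bernstein's inequality and \eqref{eq:h},
\[
\norm{F(s)h_K(s)}\lesssim\frac{K^{1/2}\bar\mu_K}{(1+K|s|/L)^2},\qquad\bar\mu_K=\sum_{K'}\min\Big(\frac K{K'},\frac{K'}K\Big)^{1/2}\mu_{K'} .
\]
We sum over $K$, square, and integrate in $s$:
\[
\Big\|\sum_K|Fh_K|\Big\|^2\lesssim L\sum_{K,K'}\frac{(KK')^{1/2}}{\max(K,K')}\,\bar\mu_K\bar\mu_{K'}\lesssim L\Lambda\sigma^2\le L^2\sigma^2 .
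\]
Finally, the boundary integrals add up to at most $\norm{\xi^2}_{B^0_{2,1}}\lesssim\norm\xi_{H^{1/2}}^2\lesssim\Lambda\sigma^2$, by the usual product law in two dimensions.
\end{proof}

\section{Main result}

We recall the definitions of \cite{LR}. The data are \emph{admissible} if $\ff\in L^2_{\rm loc}([0,\infty)\times\R^3)$, $g\in L^2_{\rm loc}([0,\infty)\times M)$, $\eta_0\in H^2_0(M)$ with $\norm{\eta_0}_{L^\infty}<\kappa$, $\eta_1\in L^2(M)$, and $\bu_0\in L^2(\Omega_{\eta_0})$ is solenoidal with normal trace $\gamma(\eta_0)\eta_1$. Normal traces are taken as densities with respect to $dA$. A \emph{test pair} consists of
\[
\beta\in H^1(I,L^2(M))\cap L^2(I,H^2_0(M)),\qquad\bphi\in H^1(\Omega^I_\eta)\cap L^\infty(I,L^4(\Omega_{\eta(t)})),
\]
both vanishing at $t=T$, with $(\gamma,\beta)=0$. In addition, $\bphi-\F_\eta\beta$ must be a limit, in the space just specified, of solenoidal fields that vanish at $t=T$ and near the lateral boundary.

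\begin{Definition}
A weak solution of \eqref{eq:sys} on $I$ is a pair
\begin{gather*}
\eta\in W^{1,\infty}(I,L^2(M))\cap L^\infty(I,H^2_0(M)),\\
\bu\in L^\infty(I,L^2(\Omega_{\eta(t)}))\cap L^2(I,H^1(\Omega_{\eta(t)}))
\end{gather*}
with $\norm\eta_{L^\infty}<\kappa$, $\eta(0)=\eta_0$, $\dv\bu=0$ and $\bu\circ\Phi_\eta=\pa_t\eta\,\bnu$, such that for all test pairs
\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_{\Omega^I_\eta}-\bu\cdot\pa_t\bphi+(\bu\cdot\nabla)\bu\cdot\bphi+\nabla\bu:\nabla\bphi-\ff\cdot\bphi\\
&\quad+\int_Ik(\eta,\beta)-(\pa_t\eta,\pa_t\beta)-\big(\gamma(\pa_t\eta)^2+g,\beta\big)=(\bu_0,\bphi(0))+(\eta_1,\beta(0)).
\end{aligned}
\end{equation}
We say that it has the bounds $(\alpha,\cE)$ if $\norm\eta_{L^\infty}\le\alpha<\kappa$ and if the norms of $\eta$ and $\bu$ in these spaces and the $L^2$ norms of $\ff$ and $g$ add up to at most $\cE$.
\end{Definition}

The first paragraph of the following theorem is the main result of \cite{LR}. The assertions (i)--(iv) are new.

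\begin{Theorem}\label{thm:main}
For admissible data there are $T^*\in(0,\infty]$ and a pair $(\eta,\bu)$ which is a weak solution on $(0,T)$ for every $T<T^*$, with $\cE$ at most $C(T)$ times the norm of the data. If $T^*<\infty$, then $\norm{\eta(t)}_{L^\infty}\to\kappa$ as $t\to T^*$.

This solution, and every other weak solution on $(0,T)$ with bounds $(\alpha,\cE)$, has the properties {\rm(i)--(iii)} with a constant $C=C(\Omega,M,k,T,\alpha,\cE)$.
\begin{itemize}
\item[\rm(i)] We have $\eta\in C((0,T],B^2_{2,1}(\Sigma))$ and $\pa_t\eta\in C((0,T],B^0_{2,1}(\Sigma))$. In particular, $\nabla\eta$ is continuous on $(0,T]\times\Sigma$, and $\Omega_{\eta(t)}$ is of class $C^1$ for every $t\in(0,T]$. For these $t$,
\begin{equation}\label{eq:main}
\norm{\nabla\eta(t)}_{L^\infty}+\sum_N\sup_{[t,T]}A_N\le C\sqrt{\log(2+1/t)} .
\end{equation}
\item[\rm(ii)] If $\sum_NA_N(0)<\infty$, then the continuity holds on $[0,T]$, and
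\[
\sum_N\sup_{[0,T]}A_N\le C\Big(1+\sum_NA_N(0)\Big).
\]
\item[\rm(iii)] For all $t$ outside a set of Hausdorff dimension zero, $\Omega_{\eta(t)}$ is of class $C^{1,\vartheta}$ for some $\vartheta=\vartheta(t)>0$.
\item[\rm(iv)] In the bound for $\nabla\eta$, the function $\sqrt{\log(2+1/t)}$ cannot be replaced by one of smaller order as $t\to0$, even for small $\cE$ and vanishing forces.
\end{itemize}
\end{Theorem}

As a consequence, the losses in (F1) disappear at positive times: $\bu\in L^2_{\rm loc}((0,T],L^6)$ and $\pa_t\eta\in L^2_{\rm loc}((0,T],H^{1/2})$. Moreover, $(\eta,\pa_t\eta)$ is strongly continuous in $H^2\times L^2$ on $(0,T]$, so the energy of the shell cannot concentrate when the fluid becomes singular. We do not know whether the exceptional set in (iii) can be non-empty.

For the proof we fix a weak solution with bounds $(\alpha,\cE)$ and extend the forces by zero. Constants may now also depend on $T$. We apply Section 2 with
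\[
\xi=\pa_t\eta,\qquad\sigma=1+\norm{\nabla\bu}+\norm\ff+\norm g\in L^2(I).
\]

\subsection{The transformed system}
By \cite[Remark 3.3]{LR}, the identity \eqref{eq:weak} also holds on $(0,t)$ for almost every $t$, with the corresponding terms at time $t$. The second part of the next lemma is a crude version of the estimate of \cite{MS}.

\begin{Lemma}\label{lem:first}
After a change on a null set of times, $(\bu,\pa_t\eta)$ is weakly continuous in $L^2(\R^3)\times L^2(M)$ on $[0,T]$ and attains the initial values. Moreover,
\begin{equation}\label{eq:crude}
\int_IA_N^2\lesssim N^{-1/4},\qquad\norm\Lambda_{L^p(I)}\le C_p\quad\text{for all }p<\infty .
\end{equation}
\end{Lemma}
\begin{proof}
Every weak limit point of $(\bu(t),\pa_t\eta(t))$ as $t\to t_0$, outside a null set, is admissible for $\eta(t_0)$. Let $(\bu^*,\xi^*)$ be the difference of two such points, or of one of them and $(\bu_0,\eta_1)$ if $t_0=0$. By \eqref{eq:weak} on $(0,t)$, this difference is orthogonal to $(\F_{\eta(t_0)}Q\beta,Q\beta)$ for $\beta\in H^2_0(M)$, and to $(\bphi,0)$ for solenoidal $\bphi\in C_c^\infty(\Omega_{\eta(t_0)})$. By (F2) and (F3) it is orthogonal to itself. This proves the first assertion.

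Now test with $\beta=Q\Pi_N\eta$ and $\bphi=\F_\eta\beta$. We have $\norm\beta_{H^1}+\norm\beta_{L^\infty}\lesssim N^{-1}$. By (F1),
\[
\norm{\pa_t\beta}\lesssim\norm{\Pi_N\pa_t\eta}+N^{-1}\lesssim N^{-1/4}\sigma .
\]
The elastic term is $\norm{D^2\Pi_N\eta}^2+O(N^{-2})$. By (F1) and (F2), all other integrands are $O(N^{-1/4}\sigma^2)$ and the terms at the endpoints are $O(N^{-1})$. This gives the first estimate. Since $A_N\lesssim1$, the norms $\norm{A_N}_{L^p}$ are summable, and the second estimate follows from \eqref{eq:besov}.
\end{proof}

We restart the existence theorem of \cite{LR} at time $T$. Since $\norm{\eta(t)-\eta(t')}_{L^\infty}\lesssim|t-t'|^{1/2}$, this continues the solution by a time $\gtrsim1$, with controlled bounds. We may therefore use times slightly larger than $T$.

Write $\bu=\tilde\bv$ and $\mom=(\nabla\Psi)^T\bu\circ\Psi$. Then $(\mom,\bw)=\int_{\Omega_\eta}\bu\cdot\tilde\bw$, and $\mom=\mathbb M\bv$ with the positive definite matrix $\mathbb M=(\det\nabla\Psi)^{-1}\nabla\Psi^T\nabla\Psi$.

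\begin{Lemma}\label{lem:trans}
Let $\beta\in H^1(I,L^2)\cap L^2(I,H^2_0(M))$ and $\bw\in L^\infty(I,H^1(\Omega))\cap H^1(I,L^2(\Omega))$ have compact support in time, with $\dv\bw=0$ and $\bw|_\Sigma=\gamma\beta\bnu$. Then
\[
\int_I-(\mom,\pa_t\bw)-(\pa_t\eta,\pa_t\beta)+k(\eta,\beta)+a(\bw)+c(\bw)=\int_I(\ff,\tilde\bw)+(g,\beta).
\]
\end{Lemma}
\begin{proof}
The operator $E$ is smoothing in the interior of $\Omega$. There the chain rule gives the transport formula for solenoidal fields,
\[
\pa_t\tilde\bw=\widetilde{\pa_t\bw}+\curl(\bW\times\tilde\bw).
\]
By \eqref{eq:crude}, it follows that $\tilde\bw\in L^5(I,H^1)$ and $\pa_t\tilde\bw\in L^{3/2}(\Omega^I_\eta)$. The terms of \eqref{eq:weak} are continuous in these two norms, since $\bu\in L^3(\Omega^I_\eta)$ and $\Lambda^n\sigma^{3/2}\in L^{5/4}(I)$.

The field $\bphi=\tilde\bw-\F_\eta\beta$ has the same regularity and zero trace. Its extension by zero keeps this regularity. Indeed, cutting $\bphi$ off in the layer $\{\eta-r<s<\eta\}$ produces an error in the first derivatives whose $L^1$ norm is bounded by the integral of $C(1+|\pa_t\eta|+|\nabla\eta|)|\pa_s\bphi|$ over that layer. This tends to zero with $r$. Next we apply the Piola transform of a diffeomorphism which equals $(q,s)\mapsto(q,s-r)$ for $|s|\le\alpha$ and tends to the identity in $C^2$ as $r\to0$, and then we mollify. This approximates $\bphi$ by smooth solenoidal fields with compact support in $\Omega^I_\eta$. Hence \eqref{eq:weak} holds for $(\beta,\tilde\bw)$.

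It remains to integrate the curl by parts. There is no boundary term, because $\bW$ and $\tilde\bw$ are parallel on the boundary.
\end{proof}

Fix $L\ge2$ and the corresponding operator $\cS$. Define $\fm(t)\in H^{1/2}$ by
\[
(\fm,\beta)=(\mom,\cS_\eta\beta)-\ell(\beta)(\pa_t\eta,\psi).
\]
For time-independent $\beta\in H^2_0(M)$ we apply Lemma \ref{lem:trans} to $(Q\beta,\cS_\eta\beta)$ and obtain
\begin{equation}\label{eq:shell}
\frac d{dt}(\pa_t\eta+\fm,\beta)+k(\eta,\beta)=-a(\cS_\eta\beta)-c(\cS_\eta\beta)+(\fg,\beta),\qquad\norm\fg\lesssim(L\Lambda)^n\sigma .
\end{equation}
Here $\fg$ collects the forces, the term $\ell(\beta)k(\eta,\psi)$, and the terms in which $\pa_t$ falls on $Q$ or on $\gamma Q$. For the latter we used $\norm{\pa_t\eta\,\beta}_{H^{-1/2}}\lesssim\norm{\pa_t\eta}_{L^4}\norm\beta$. For solenoidal $\bw\in H^1_0(\Omega)$ we get
\begin{equation}\label{eq:fluid}
\frac d{dt}(\mom,\bw)=-a(\bw)-c(\bw)+(\ff,\tilde\bw).
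\end{equation}

\subsection{Time increments}
Let $\epsilon>0$ be a small absolute constant, to be fixed in Subsection 3.4, and let $N\ge L^{1/\epsilon}$ be large. We write $X\lessapprox Y$ for $X\le C_\epsilon N^{n\epsilon}Y$, where $n$ does not depend on $\epsilon$ and $C_\epsilon$ does not depend on $L$. For a time interval $J$ of length at most $1/N$ we put
\[
\av F_p=\Big(N\int_J|F|^p\,dt\Big)^{1/p}.
\]
All estimates below are uniform in $J$. By \eqref{eq:crude}, $\av{\Lambda^n}_p\lessapprox1$ for each fixed $p<\infty$. Also $\av\sigma_2\lesssim N^{1/2}$. The set of \emph{steep times} $\{\Lambda>N^\epsilon\}$ has measure $O(N^{-m})$ for every $m$. Hence
\begin{equation}\label{eq:steep}
\int_{\{\Lambda>N^\epsilon\}}\Lambda^n\sigma^{3/2}\,dt=O(N^{-m})\quad\text{for every }m .
\end{equation}
At steep times we always estimate $a$ and $c$ by the first line of \eqref{eq:ac}. Our test fields are bounded by powers of $N$, so these times are negligible. We write $\delta_hF(t)=F(t+h)-F(t)$.

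\begin{Lemma}\label{lem:time}
For $0<h\le N^{-2}$ we have $\av{\norm{\delta_h\fm}_{H^{1/2}}}_{7/6}\lessapprox N^{-1/2}$.
\end{Lemma}
\begin{proof}
Fix $t$ outside a null set and put
\[
\Lambda_*=\Lambda(t)+\Lambda(t+h),\quad\varsigma=1+N^{-1/2}\Big(\sigma(t)+\sigma(t+h)+N\norm\sigma_{L^2(t,t+N^{-2})}\Big).
\]
Since $\av\varsigma_2\lesssim1$, it suffices to show that $\norm{\delta_h\fm}_{H^{1/2}}\lessapprox\Lambda_*^nN^{-1/2}\varsigma^{5/3}$. In this proof, $\lessapprox$ and $O(\cdot)$ hide powers of $\Lambda_*$ as well as of $N^\epsilon$.

For $t\le\tau\le t+h$, interpolation gives $\norm{\eta(\tau)-\eta(t)}_{H^{1+\epsilon}}\lessapprox N^{-1}$. So on this interval $\cS_\eta:H^{-1/2}\to L^2$ and $\ell:H^{-1/2}\to\R$ vary by $O(N^{-1})$. Also $\norm{\delta_h\mathbb M}_{L^3}\lessapprox N^{-1}$.

Write $\bv=\bv^0+\cS_\eta\pa_t\eta$ with a solenoidal $\bv^0\in H^1_0(\Omega)$, and let
\[
b=\delta_h\pa_t\eta,\qquad\bd=\delta_h\bv^0+\cS_{\eta(t)}b .
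\]
Then $\norm b\lesssim1$, $|\ell(b)|\lessapprox N^{-1}$ and $\norm{\delta_h\mom-\mathbb M\bd}\lessapprox N^{-1/2}\varsigma$. For $\Gamma\ge1$ put
\[
\Upsilon=\mathbf 1_{\{D\le N\}}\frac\Gamma{\Gamma+D^{1-\epsilon}},\qquad X^2=(\mathbb M\bd,\bd)+(b,\Upsilon b),\qquad Z=\norm{b-\Upsilon b}_{H^{-1/2}} .
\]
Lemma \ref{lem:spec} and the spectral theorem give
\begin{equation}\label{eq:Z}
Z^2\le C_\epsilon(\Gamma^{-1}X^2+N^{-1+\epsilon}),\qquad\norm{D^2\Upsilon b}\le\Gamma^{1/2}N^{3/2+\epsilon}X .
\end{equation}

We add \eqref{eq:shell} for $\Upsilon b$ and \eqref{eq:fluid} for $\delta_h\bv^0$, and integrate over $(t,t+h)$. The test field is $\bw(\tau)=\delta_h\bv^0+\cS_{\eta(\tau)}\Upsilon b$. The time derivatives contribute
\[
(\delta_h\mom,\bw(t))+(b,\Upsilon b)-\ell(\Upsilon b)(b,\psi)+O(N^{-1}).
\]
We have $\norm{\bw(t)-\bd}\lessapprox Z$, $|\ell(\Upsilon b)|\lessapprox Z+N^{-1}$ and $|(b,\psi)|\lesssim X+Z$. So this contribution is at least $\frac12X^2-O(Z^2+N^{-1}\varsigma^2)$. By \eqref{eq:Z} we can choose $\Gamma\lessapprox1$ such that it is at least $\frac14X^2-O(N^{-1}\varsigma^2)$.

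Next, $\norm{\bw(\tau)}_{H^1}\lessapprox N^{1/2}\varsigma$ and $\norm{\bw(\tau)}\lessapprox X+N^{-1/2}$. The elastic term is $O(N^{-1/2}X)$ by \eqref{eq:Z}. The terms containing $a$, $\fg$ and $\ff$ are $O(N^{-1}\varsigma^2)$. For $c$ we use the second line of \eqref{eq:ac} outside the steep times. Altogether,
\[
X^2\lessapprox N^{-1}\varsigma^2+N^{-1/2}X+N^{-3/4}\varsigma^{5/2}(X+N^{-1/2})^{1/2}.
\]
Hence $X\lessapprox N^{-1/2}\varsigma^{5/3}$. The same bound follows for $\norm{\delta_h\mom}$ and $|(b,\psi)|$, and thus for $\norm{\delta_h\fm}_{H^{1/2}}$.
\end{proof}

We split $\fm$ into a slow and a fast part, and add the fast part to the amplitude:
\[
\bar\fm(t)=N^2\int_t^{t+N^{-2}}\fm,\qquad\fr=\fm-\bar\fm,\qquad\hat z=z+\fr|_M .
\]
Lemma \ref{lem:time} gives
\begin{equation}\label{eq:r}
\av{\norm\fr_{H^{1/2}}+N^{-2}\norm{\pa_t\bar\fm}_{H^{1/2}}}_{7/6}\lessapprox N^{-1/2}.
\end{equation}
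Let $N^{0.99}\le K\le N^{1.01}$. By \eqref{eq:E}, $\nabla\Psi$ is bounded in $L^p$ for every $p<\infty$, uniformly in time. So $\mom$ is bounded in $L^p$ for every $p<2$. Interpolating the bounds for $\cS$ and using Lemma \ref{lem:spec}, we find
\begin{equation}\label{eq:rsup}
\operatorname*{ess\,sup}_t\norm{\Pi_K(\hat z-z)}\lessapprox K^{-1/2}.
\end{equation}
Equation \eqref{eq:shell} now reads
\begin{equation}\label{eq:z}
(\pa_t\hat z-iD^2\hat z,\beta)=-i(\fr,D^2\beta)-(\pa_t\bar\fm,\beta)-a(\cS_\eta\beta)-c(\cS_\eta\beta)+(\fg,\beta)
\end{equation}
for real $\beta$. By \eqref{eq:r} and \eqref{eq:ac},
\[
\av{\norm{\Pi_K(\pa_t\hat z-iD^2\hat z)}}_1\lessapprox K^{3/2}N^{-1/2}+K^{-1/2}N^{3/2}+K^{1/2}N^{3/4}\lesssim N^{13/10}.
\]
Thus $\Pi_K\hat z$ is almost a free wave on short intervals:
\begin{equation}\label{eq:free}
\av{\norm{\Pi_K(\hat z(\cdot+\tau)-e^{i\tau D^2}\hat z)}}_1\lessapprox N^{-1/5}\qquad\text{for }|\tau|\le N^{-3/2}.
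\end{equation}
Since $\Pi_K\hat z$ is bounded, the norm $\av\cdot_2$ of the same difference is $\lessapprox N^{-1/10}$.

\subsection{The linear forces}
Fix an even $\phi\in C_c^\infty(\R,[0,1])$ with support in $\{1/2\le|\tau|\le8\}$ and $\phi=1$ on $[1,4]$. Let
\[
\phi_N=\phi(D^2/N^2),\qquad\beta=\re\phi_N^2\hat z,\qquad\dot\beta=\re(iD^2\phi_N^2\hat z).
\]
The function $\dot\beta$ is only an approximation of $\pa_t\beta$. For any two functions $\xi,\dot\xi$ on $J\times\Sigma$ put
\[
\cL(\xi,\dot\xi)=\int_Ja(\cS_\eta\xi)+(\pa_t\bar\fm,\xi)-(\fr,\dot\xi).
\]
By \eqref{eq:z},
\begin{equation}\label{eq:energy}
\frac12\int_J\frac d{dt}\norm{\phi_N\hat z}^2=-\cL(\beta,\dot\beta)-\int_Jc(\cS_\eta\beta)+\int_J(\fg,\beta).
\end{equation}
By \eqref{eq:ac} and \eqref{eq:r},
\begin{equation}\label{eq:L}
|\cL(\xi,\dot\xi)|\lessapprox\av{N^{-1/2}\norm\xi_{H^{1/2}}+N^{1/2}\norm\xi_{H^{-1/2}}+N^{-3/2}\norm{\dot\xi}_{H^{-1/2}}}_7 .
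\end{equation}
This yields only $|\cL(\beta,\dot\beta)|\lessapprox1$. We need a one-sided bound that decays with $N$.

\begin{Proposition}\label{prop:sign}
There is an absolute constant $\delta>0$ such that
\[
-\cL(\beta,\dot\beta)\lessapprox N^{-\delta/14}.
\]
\end{Proposition}
\begin{proof}
Let $R=N^\delta$, $\rho=R^5/N$ and $\lambda=R^{-m}$. We first choose the absolute constant $m$ large and then $\delta$ small, as required below. The exponents $n$ in $R^n$ do not depend on $m$.

\emph{Step 1: Dispersion.} We apply Lemma \ref{lem:disp} to $\tau\mapsto e^{i\tau D^2}\phi_N^2\hat z(t)$, integrate over $t\in J$ and use \eqref{eq:free}. Since $\norm\beta+N^{-1}\norm\beta_{L^\infty}\lesssim1$, we obtain
\begin{equation}\label{eq:disp}
N\int_J\norm\beta_{L^4}^4\lessapprox N^{2-1/20},\qquad\av{\norm\beta_{L^2(M_{N^{-9/10}})}}_2\lessapprox N^{-1/10},
\end{equation}
where $M_r=\{q\in M:\operatorname{dist}(q,\pa M)<r\}$. Now use \eqref{eq:low} with $d=1$ and with $d=N^{1/10}$. This gives a function $0\le e(t)\le1$ with $\av e_2\lessapprox N^{-1/20}$ such that
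\[
\norm{P_K\beta}\lesssim(K/N)^2+(K/N)^{1/2}e\qquad\text{for }K\le N .
\]
Let $\beta^e$ be the sum of those $P_K\beta$, $K\le N$, for which the second term is the larger one, and let $\beta^i=\beta-\beta^e$. Then
\begin{equation}\label{eq:split}
\norm{\beta^i}_{H^\vartheta}\lessapprox N^\vartheta\quad(|\vartheta|\le2),\qquad\norm{\beta^e}_{H^\vartheta}\lessapprox N^\vartheta e\quad(|\vartheta|\le1/2).
\end{equation}
All of this also holds for $N^{-2}\dot\beta$.

\emph{Step 2: A comparison field.} Take a partition of unity on $\R\times\Sigma$ consisting of products of a function of $t$ at scale $\rho^2$ and a function of $q$ at scale $\rho$. Multiply its members by a cutoff in $s$ at scale $\rho$ which equals $1$ near $s=0$, and call the results $\chi_j$. Choose \emph{cells} $I_j\times U_j$ of duration $C\rho^2$ and diameter $C\rho$, with bounded overlap, which contain $\operatorname{supp}\chi_j$ with a margin of $3\rho^2$ in $t$ and $3\rho$ in $y$. The cells with a common interval $I_j$ form a \emph{slab}. Each $U_j$ is a box in one of the coordinate systems $(y,s)$. On $U_j$ we represent fields by their Piola transforms in these coordinates.

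Let $\bv^\flat=\mathbf 1_{\{\Lambda\le N^\epsilon\}}\bv$. For $I_j\subset J$ put
\[
x_j^2=N\int_{I_j}\norm{\bv^\flat}_{H^1(U_j)}^2,\qquad\text{so that}\quad\sum_jx_j^2\lessapprox N .
\]
We call a cell \emph{good} if $I_j\subset J$, $x_j\le\lambda$, and the sum of the $x_i^2$ over its slab is at most $\lambda^{-1/2}$. From now on, sums over $j$ run over good cells. In each slab $\sum_jx_j^3\le\lambda^{1/2}$.

The slabs which violate the first or the third condition have total duration $\lessapprox\rho^2(1+N\lambda^{1/2})\lesssim R^{10}\lambda^{1/2}/N$ within $J$. The cells with $x_j>\lambda$ cover a subset of $J\times\Sigma$ of measure $\lessapprox N\lambda^{-2}\rho^4$. So \eqref{eq:disp} and H\"older's inequality give
\begin{equation}\label{eq:bad}
N\int_J\Big\|\Big(1-\sum_j\chi_j\Big)\beta\Big\|^2\lessapprox R^{10}\lambda^{1/2}+R^{10}\lambda^{-1}N^{-1/40}\lesssim R^{-4}.
\end{equation}

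Let $\cT$ be the convolution in time with symbol $\phi(\tau/N^2)$, with its kernel cut off smoothly and evenly to $|t|\le\rho^2$. The cutoff changes the symbol by less than any power of $N$. Let $\cG$ and $\cH$ be the convolutions in $y$ with the kernels
\[
\omega_{1/(NR)}-\omega_{R/N}\qquad\text{and}\qquad\int_{1/(NR)}^{R/N}(y\omega)_r\,dr .
\]
Then $\cG=\dv_y\cH$. Both kernels have mean zero and are supported in $|y|\le R/N$, and the second has $L^1$ norm $\lesssim R/N$. Since $\omega$ is radial,
\begin{equation}\label{eq:G}
\norm{F-\cG^2F}\lesssim R^{-2}\big(N^{-2}\norm F_{H^2}+N^2\norm F_{H^{-2}}\big).
\end{equation}
Put $\bV=\cT\cG\bv^\flat$ and
\[
\bw_j=\cT\Big(\cG(\chi_j\bV)-\big(\cH(\nabla\chi_j\cdot\bV),0\big)\Big),\qquad\bw=\sum_j\bw_j .
\]
The field $\bw_j$ is solenoidal and supported in its cell. Its tangential trace vanishes, because that of $\bv$ does and $\pa_s\chi_j=0$ at $s=0$. Hence $\bw|_\Sigma=\zeta\bnu$, where $\zeta$ has mean zero.

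Young's inequality in $(t,y)$ and Sobolev's inequality in $s$ give, at every time,
\begin{equation}\label{eq:wj}
N^{1/2}\norm{\bw_j}+N^{-1}\norm{\bw_j}_{L^\infty}+N^{-2}\norm{\pa_t\bw_j}_{L^3}+N^{-3/2}\norm{\nabla\bw_j}_{L^2_sL^\infty_y}\lesssim R^nx_j .
\end{equation}
Since $\norm{\pa_t\eta}\lesssim1$, we also have
\begin{equation}\label{eq:zeta}
\norm\zeta\lesssim1,\qquad\norm\zeta_{H^{\pm1}}\lesssim RN^{\pm1},
\end{equation}
and the same bounds hold for $N^{-2}\pa_t\zeta$.

\emph{Step 3: The comparison field dissipates energy.} For fields $\bw'$ with compact support in time let
\[
\cL_0(\bw')=\int_Ja(\bw')-(\mom,\pa_t\bw').
\]
We claim that
\begin{equation}\label{eq:pos}
-\cL_0(\bw)\lessapprox R^{-2}.
\end{equation}
By \eqref{eq:steep} we may replace $\bv$ by $\bv^\flat$. In coordinates, the integrand of $\cL_0(\bw_j)$ is
\[
\mathbb A\nabla\bv^\flat:\nabla\bw_j-\mathbb M\bv^\flat\cdot\pa_t\bw_j,
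\]
up to terms bounded by $C\Lambda^n\Theta(|\bv^\flat||\nabla\bw_j|+|\nabla\bv^\flat||\bw_j|+\Theta|\bv^\flat||\bw_j|)$, where $\Theta=1+|\nabla^2\theta|$. The coefficients $\mathbb A$ and $\mathbb M$ are symmetric and nonnegative. They are $C^1$ functions of $(y,s,\theta,\nabla\theta)$ with polynomial bounds.

In each slab we fix one time that is not steep. Let $\mathbb A_j$ and $\mathbb M_j$ be the means of the coefficients over $U_j$ at that time. Within a slab $\eta$ varies by $O(\rho)$ in $H^1$. By \eqref{eq:E}, $\int_{|s|<C\rho}\Theta^2\lesssim\rho$. So the Poincar\'e and trace inequalities give, at times that are not steep,
\[
\sum_j\norm{\mathbb M-\mathbb M_j}^2_{L^2(U_j)}\lessapprox\rho^3,\qquad\sum_j\norm{\mathbb A-\mathbb A_j}^2_{L^\infty_sL^2_y(U_j)}\lessapprox\rho^2 ,
\]
where the sums run over the slab. We also have
\[
\norm\bv_{L^\infty_sL^2_y(U_j)}\lesssim\rho^{1/2}\big(\norm\bv_{L^6(U_j)}+\norm{\nabla\bv}_{L^2(U_j)}\big).
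\]
We combine these bounds with \eqref{eq:wj} and apply H\"older's inequality to the integrals and to the sums over the slab:
\begin{align*}
\sum_j\int|\mathbb M-\mathbb M_j||\bv||\pa_t\bw_j|&\lessapprox\rho^{3/2}\,\sigma\,R^nN^2\lambda^{1/6},\\
\sum_j\int\big(|\mathbb A-\mathbb A_j||\nabla\bv|+\Theta|\bv|\big)|\nabla\bw_j|&\lessapprox\rho\,\sigma\,R^nN^{3/2}\lambda^{1/6},\\
\sum_j\int\Theta\big(|\nabla\bv|+\Theta|\bv|\big)|\bw_j|&\lessapprox\rho^{1/2}\,\sigma\,R^nN\lambda .
\end{align*}
Since $N^{1/2}\int_J\sigma\lesssim1$, freezing the coefficients and dropping the lower order terms costs $\lessapprox R^n\lambda^{1/6}\le R^{-2}$.

With constant coefficients we can move $\cT$ and $\cG$ onto $\bv^\flat$. The first part of $\bw_j$ then contributes
\[
\iint\chi_j\,\mathbb A_j\nabla\bV:\nabla\bV+\mathbb A_j\nabla\bV:(\bV\otimes\nabla\chi_j)-\tfrac12\pa_t\chi_j\,\mathbb M_j\bV\cdot\bV .
\]
The first term is nonnegative. On $\operatorname{supp}\chi_j$, the $L^2$ norms of $\nabla\bV$, $(N/R)\bV$ and $R^{-2}\cH\pa_t\cT\bv^\flat$ are $\lesssim N^{-1/2}x_j$, because the kernels have mean zero. So the other two terms are $\lessapprox R^{-4}x_j^2/N$. The part of $\bw_j$ containing $\cH$ contributes $\lessapprox R^{-4}x_j^2/N$ to the viscous term and $\lessapprox R^{-2}x_j^2/N$ to the inertial term. Summing over $j$ proves \eqref{eq:pos}.

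\emph{Step 4: Change of the lifting.} The field $\bw^0=\cS\zeta-\bw$ is solenoidal and has zero trace. By \eqref{eq:wj}, \eqref{eq:zeta} and Proposition \ref{prop:lift},
\[
\norm{\bw^0}\lessapprox R^nN^{-1/2}\lambda^{-1/4},\qquad\norm{\bw^0}_{L^\infty}\lesssim R^nN\lambda .
\]
Hence $\norm{\bw^0}_{L^3}\lessapprox R^n\lambda^{1/6}\le R^{-2}$. Lemma \ref{lem:trans} gives $\cL_0(\bw^0)=\int_J(\ff,\tilde\bw^0)-c(\bw^0)$. By \eqref{eq:ac} and \eqref{eq:steep}, $|\cL_0(\bw^0)|\lessapprox R^{-2}$.

Next, $\ell(\zeta/\gamma)=0$ and $\cS_\eta(\zeta/\gamma)=\cS\zeta$, and likewise for $\pa_t\zeta$. An integration by parts in time yields
\[
\cL(\zeta/\gamma,\pa_t\zeta/\gamma)=\cL_0(\cS\zeta)-\int_J\big(\bar\fm,\zeta\,\pa_t(\gamma^{-1})\big).
\]
The last integrand is bounded by $C\norm{\bar\fm}_{L^4}\norm\zeta_{L^4}\lessapprox(RN)^{1/2}$, and $|J|\le1/N$. Together with \eqref{eq:pos} we get
\begin{equation}\label{eq:pos2}
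-\cL(\zeta/\gamma,\pa_t\zeta/\gamma)\lessapprox R^{-2}.
\end{equation}

\emph{Step 5: Comparison of the traces.} Write $F\simeq F'$ if $\av{\norm{F-F'}}_2\lessapprox R^{-2}$. We claim that
\begin{equation}\label{eq:chain}
\zeta/\gamma\simeq\sum_j\chi_j\cG^2\cT^2\pa_t\eta\simeq\sum_j\chi_j\cG^2\beta\simeq\sum_j\chi_j\beta\simeq\beta\simeq\beta^i .
\end{equation}
In coordinates, the normal trace of $\bv$ is $\pa_t\eta$ multiplied by $\gamma$ and by the density of $dA$. This factor is bounded below and oscillates by $O(\rho^{1/2})$ on a cell. The commutators of $\chi_j$ with $\cG$ and $\cT$ have norm $O(R^{-4})$ on $L^2$. The cells have bounded overlap, and steep times are negligible. This proves the first relation.

For the second relation we split $\pa_t\eta=\sum_K\Pi_K\pa_t\eta$ into three parts.
\begin{itemize}
\item The part with $K<N^{0.99}$ has $H^1$ norm $\lesssim N^{0.99}$. Its image under $\cG$ therefore has $L^2$ norm $\lesssim RN^{-1/100}$.
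\item The part with $K>N^{1.01}$ has $L^2$ norm $\lesssim\min(1,N^{-1/2-1/200}\Lambda^n\sigma)$. The norm $\av\cdot_2$ of this bound is $\lessapprox N^{-1/400}$.
\item On the remaining part we use \eqref{eq:rsup} and \eqref{eq:free}. On free waves $\cT^2$ acts as $\phi_N^2$, up to a negligible error. So $\cT^2$ maps this part to $\beta$, with an error $\lessapprox N^{-1/10}$ in $\av{\norm\cdot}_2$.
\end{itemize}
The third and fifth relations follow from \eqref{eq:G} and \eqref{eq:split}, and the fourth is \eqref{eq:bad}.

The same argument applies when the outer factor $\cT$ is replaced by $N^{-2}\pa_t\cT$, whose symbol is essentially $i\tau N^{-2}\phi(\tau/N^2)$. It gives $N^{-2}\pa_t\zeta/\gamma\simeq N^{-2}\dot\beta^i$.

Let $\xi=\beta^i-\zeta/\gamma$ and $\dot\xi=\dot\beta^i-\pa_t\zeta/\gamma$. By \eqref{eq:split}, \eqref{eq:zeta} and \eqref{eq:chain}, we have $\norm\xi\lessapprox1$, $\av{\norm\xi}_2\lessapprox R^{-2}$ and $\norm\xi_{H^{\pm1}}\lessapprox RN^{\pm1}$. Interpolation gives
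\[
\av{N^{\mp1/2}\norm\xi_{H^{\pm1/2}}}_7\lessapprox R^{1/2}\av{\norm\xi^{1/2}}_7\lessapprox R^{1/2-4/7}=R^{-1/14},
\]
and likewise for $N^{-2}\dot\xi$. So \eqref{eq:L} yields $|\cL(\xi,\dot\xi)|\lessapprox R^{-1/14}$. It also yields $|\cL(\beta^e,\dot\beta^e)|\lessapprox N^{-1/70}$. Adding \eqref{eq:pos2} completes the proof.
\end{proof}

\subsection{Summation over the frequencies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta_1=\delta/30$. The last term in \eqref{eq:energy} is $\lessapprox N^{-1/2}$. Hence, by Proposition \ref{prop:sign} and for $\epsilon$ small,
\begin{equation}\label{eq:step}
\frac12\int_J\frac d{dt}\norm{\phi_N\hat z}^2\le CN^{-2\delta_1}+\int_JY_N\norm{\phi_N\hat z}\qquad\text{if }|J|\le1/N .
\end{equation}

We also need times at which $\phi_N\hat z$ is small. Let $F$ be $N$-localized. The mean of $\norm{\re e^{i\tau D^2}F}^2$ over $0<\tau<N^{-3/2}$ is at least $\norm F^2/4$. So the mean of $\norm{\re e^{i\tau D^2}F}$ is at least $\norm F/4$. Moreover, $\norm{\phi_N\pa_t\eta}\lesssim N^{-1/2}\Lambda^n\sigma$. With \eqref{eq:rsup} and \eqref{eq:free} we conclude that
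\[
\av{\norm{\phi_N\hat z}}_1\lessapprox N^{-1/5}+\norm\sigma_{L^2(J)} .
\]
Every interval of length $N^{-1+\delta_1}$ contains an interval $J$ of length $1/N$ with $\norm\sigma_{L^2(J)}^2\lesssim N^{-\delta_1}$. We now fix $\epsilon$ so small that \eqref{eq:step} holds and that such an interval $J$ contains a time with $\norm{\phi_N\hat z}\lesssim N^{-\delta_1/3}$.

Let $0\le t_1\le t\le T$ and $t_*=\max(t_1,t-N^{-1+\delta_1})$. We add up at most $N^{\delta_1}+1$ of the inequalities \eqref{eq:step}. We start at $t_1$ if $t_*=t_1$, and at a time as above otherwise. By \eqref{eq:rsup} and Lemma \ref{lem:first}, we obtain
\begin{equation}\label{eq:AN}
A_N(t)\lesssim N^{-\delta_1/3}+\int_{t_*}^tY_N+\mathbf 1_{\{t_*=t_1\}}\,(A_{N/2}+A_N+A_{2N})(t_1)
\end{equation}
for all $N\ge\max(C,L^{1/\epsilon})$. The function $Y_N$ depends on $L$, but the constant does not.

\emph{The a-priori estimate.} Suppose that $\sum_NA_N(t_1)<\infty$, let $t_1<t_2\le T$, and put
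\[
S(K)=2+\sum_{N\le K}\sup_{[t_1,t_2]}A_N .
\]
The energy bound gives $S(K)\lesssim\log(2K)$. Choose $L=C_0S(K^{20})$, with $C_0$ so large that, by \eqref{eq:besov}, $\Lambda\le L$ at those times in $[t_1,t_2]$ at which $\sum_{N>K^{20}}A_N\le1$.

By \eqref{eq:crude}, the remaining times have measure $\lesssim K^{-5}$. At these times we use $Y_N\lesssim N\Lambda^n\sigma^{3/2}$, which follows from \eqref{eq:ac} for $N\ge L^{1/\epsilon}$. Since $\Lambda^n\sigma^{3/2}\in L^{5/4}(I)$, they contribute $O(1)$ to the sum of the integrals $\int Y_N$ over $L^{1/\epsilon}\le N\le K$. At all other times we use \eqref{eq:Y}. For $N<\max(C,L^{1/\epsilon})$ we use $A_N\lesssim1$. Summing \eqref{eq:AN} over $N$ gives
\[
S(K)\le C\Big(1+\log L+\sum_NA_N(t_1)\Big)+CL\int_{t_1}^{t_2}\sigma^2 .
\]
So there is $c_0\gtrsim1$ such that, if $\int_{t_1}^{t_2}\sigma^2\le c_0$,
\[
S(K)\le C\Big(1+\sum_NA_N(t_1)\Big)+\frac1{40}S(K^{20}).
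\]
We iterate this inequality. Since $40^{-j}S(K^{20^j})\lesssim2^{-j}\log(2K)\to0$, we get $S(K)\lesssim1+\sum_NA_N(t_1)$ for every $K$. The interval $[t_1,T]$ splits into at most $1+c_0^{-1}\int_I\sigma^2$ intervals of this kind. Therefore
\begin{equation}\label{eq:global}
\sum_N\sup_{[t_1,T]}A_N\lesssim1+\sum_NA_N(t_1).
\end{equation}
Each $\Pi_Nz$ is continuous by Lemma \ref{lem:first}, because $\Pi_N$ has finite rank. So \eqref{eq:global} and \eqref{eq:besov} give the asserted continuity on $[t_1,T]$. For $t_1=0$ this proves (ii).

\emph{Proof of} (i). Given $t\in(0,T]$, take $K$ comparable to $(2+1/t)^4$. By \eqref{eq:crude} there is $t_1\in(0,t)$ with $\sum_{N>K}A_N(t_1)\lesssim t^{-1/2}K^{-1/8}\lesssim1$. The Cauchy--Schwarz inequality and the energy bound give $\sum_{N\le K}A_N(t_1)\lesssim\sqrt{\log K}$. Now \eqref{eq:main} follows from \eqref{eq:global}.

\emph{Proof of} (iii). On $[t_1,T]$, $t_1>0$, we can now fix $L\ge\sup\Lambda$. For $t>t_1$ and large $N$, \eqref{eq:AN} and \eqref{eq:Y} give
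\[
A_N(t)\lesssim N^{-\delta_1/3}+L\int_{t-N^{-1/2}}^t\sigma^2 .
\]
For $0<\vartheta<1$, the set of $t$ with $\limsup_{r\to0}r^{-\vartheta}\int_{t-r}^{t+r}\sigma^2>0$ has Hausdorff dimension at most $\vartheta$, by Vitali's covering lemma. The intersection of these sets has dimension zero. Outside it, $A_N(t)$ decays like a negative power of $N$. By Lemma \ref{lem:spec}, $\eta(t)\in H^{2+\vartheta'}\subset C^{1,\vartheta'}$ for some $\vartheta'>0$.

\emph{Proof of} (iv). Work in a coordinate disc $\{|y|<r_1\}$ in the interior of $M$. For small $t$ let $l=\log(r_1/\sqrt t)$ and
\[
\eta_0(y)=c\,\sqrt l\;y_1\,\chi\big(l^{-1}\log(r_1/|y|)\big),
\]
where $\chi$ is smooth, $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Then $|\nabla_y^2\eta_0|\le Cc\,l^{-1/2}|y|^{-1}$ for $\sqrt t<|y|<r_1$, and $\nabla^2_y\eta_0=0$ elsewhere. So $\norm{\eta_0}_{H^2}\le Cc$, uniformly in $t$.

Let all other data vanish. For small $c$ the solution of \cite{LR} exists on $(0,1)$, with small bounds that do not depend on $t$. In particular $\norm{\eta(t)-\eta_0}_{L^\infty}\lesssim\sqrt t$. On the disc $|y|\le\sqrt t$ the function $\eta_0$ is linear with slope $c\sqrt l$. Hence $\norm{\nabla_y\eta(t)}_{L^\infty}\ge c\sqrt l-C$.
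\end{proof}

\appendix
\section{Appendix}

Recall that $M_r=\{q\in M:\operatorname{dist}(q,\pa M)<r\}$. The spaces $\tilde H^\vartheta$ of functions in $H^\vartheta$ with support in $M$ form a complex interpolation scale for $0\le\vartheta\le3$; see \cite{Tr}. In particular, $\dom D^\vartheta=\tilde H^\vartheta$ for $0\le\vartheta\le2$.

\begin{Lemma}\label{lem:spec}
There is $\vartheta_0>0$ such that every $N$-localized $\beta$ with $\norm\beta\le1$ satisfies $\norm\beta_{H^\vartheta}\lesssim N^\vartheta$ for $0\le\vartheta\le2+\vartheta_0$. For $K\le N$ and $1\le d\le N^{1/2}$,
\begin{equation}\label{eq:low}
\norm{P_K\beta}\lesssim(K/N)^2+(K/N)^{1/2}\big(d^{-1/2}+d^{1/2}\norm\beta_{L^2(M_{d/N})}\big).
\end{equation}
Consequently, $\norm\beta_{H^{-1/4}}\lesssim N^{-1/4}$ and $\norm\beta_{H^{-1/2}}\lesssim N^{-1/2}\sqrt{\log2N}$. Moreover, $\norm b_{H^{-1/2}}\le C_\epsilon\norm{D^{-(1-\epsilon)/2}b}$ for all $b\in L^2(M)$ and $0<\epsilon<1$.
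\end{Lemma}
\begin{proof}
For $|\vartheta|\le1$ the form $k$ defines a bounded operator from $\tilde H^{2+\vartheta}$ to $(\tilde H^{2-\vartheta})'$. It is invertible for $\vartheta=0$. By \v Sne\u\i berg's theorem \cite{Sn}, invertibility is an open condition along complex interpolation scales. So for small $\vartheta_0>0$ we have $\norm\beta_{H^{2+\vartheta_0}}\lesssim\norm{D^{2+\vartheta_0}\beta}$, and the first assertion follows.

Let $F=P_KF$ with $\norm F=1$, and let $r=d/N$. The trace inequality on the curves parallel to $\pa M$ gives $\norm{\nabla^jF}_{L^2(M_r)}\lesssim K^j(Kr)^{1/2}$ for $j=0,1$. Take a cutoff $\chi$ on $M$ which vanishes near $\pa M$, equals $1$ outside $M_r$, and satisfies $|\nabla^j\chi|\lesssim r^{-j}$ for $j\le2$. Then $|(\beta,(1-\chi)F)|\lesssim(Kr)^{1/2}\norm\beta_{L^2(M_r)}$ and
\[
|(\beta,\chi F)|\lesssim N^{-2}\norm{\chi F}_{H^2}\lesssim N^{-2}\big(K^2+(K/r+r^{-2})(Kr)^{1/2}\big).
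\]
This proves \eqref{eq:low}. For $d=1$ we get $\norm{P_K\beta}\lesssim(K/N)^{1/2}$, and the remaining assertions follow by summation.
\end{proof}

The exponents in the next lemma are not optimal. Any power gain would be enough for our purpose.

\begin{Lemma}\label{lem:disp}
Let $\beta(t)=e^{itD^2}\beta_0$, where $\beta_0$ is $N$-localized and $\norm{\beta_0}\le1$. Then
\begin{align*}
N^{3/2}\int_0^{N^{-3/2}}\norm\beta_{L^2(M_{N^{-9/10}})}^2\,dt&\lesssim N^{-1/5},\\
N^{3/2}\int_0^{N^{-3/2}}\norm\beta_{L^4}^4\,dt&\lesssim N^{2-1/20}.
\end{align*}
\end{Lemma}
\begin{proof}
We may assume that $N$ is large. Dilate lengths by $N$ and time by $N^2$, and preserve the $L^2$ norm. Then $\beta$ is bounded in $H^2\cap L^\infty$, its time derivatives are bounded in $L^2$, and its time frequencies lie in $[1/4,9]$.

\emph{Localization.} Let $1\ll W\le N^{1/2}$. Consider a disc of radius comparable to $W$ which lies in the interior of $M$ or is centered on $\pa M$. In the second case we straighten $\pa M$ by a $C^{1,1}$ chart. The coefficients of $k$ then differ by $O(W/N)=O(1/W)$ from those of its frozen principal part. After a linear change of coordinates, this part equals $\int\Delta\beta\,\Delta\beta'$ on $H^2_0$.

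Let $Z=\chi_1(t/W)\chi_2(y/W)\beta$. Here $\chi_2$ is a cutoff, and $\chi_1$ is a Schwartz function with compactly supported Fourier transform and $\chi_1\ge1$ on $[0,1]$. Then $Z$ has time frequencies in $[1/5,10]$. In the plane, or in the half-plane with clamped boundary conditions, it solves
\[
\pa_t^2Z+\Delta^2Z=F,\qquad\norm Z+W\norm F_{L^2(\R,H^{-2})}\lesssim X,
\]
where
\[
X^2=\int_\R\frac{\norm\beta^2_{H^2(\rm disc)}+\norm{\pa_t\beta}^2_{L^2(\rm disc)}+\norm{\pa_t^2\beta}^2_{L^2(\rm disc)}}{1+(t/W)^2}\,dt .
\]
For a family of discs with bounded overlap we have $\sum X^2\lesssim W$.

\emph{The edge.} Let $W=N^{1/2}$ and $d=N^{1/10}$. Denote the normal variable by $x>0$. Take the Fourier transform in time and in the tangential variable, with dual variables $\tau$ and $\xi$. For $|\xi|\ge4$ the resulting equation is coercive, so this part of $Z$ has norm $\lesssim X/W$. For $|\xi|<4$ the equation is
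\[
(\pa_x^2-\mu^2)G=\hat F,\qquad G=(\pa_x^2+\nu^2)\hat Z,
\]
with $\mu=(\tau+\xi^2)^{1/2}$, $\nu^2=\tau-\xi^2$ and $\operatorname{Im}\nu\ge0$. Thus $G=G_0+c\,e^{-\mu x}$ with $\norm{G_0}\lesssim\norm{\hat F}_{H^{-2}}$.

The function $\hat Z$ is clamped and supported in $[0,CW]$. Hence $\int_0^{CW}Ge^{i\nu x}dx=0$. This gives $|c|\lesssim W^{1/2}\norm{G_0}$, and so $\norm G_{L^1}\lesssim W^{1/2}\norm{\hat F}_{H^{-2}}$. The Dirichlet Green function of $\pa_x^2+\nu^2$ is
\[
-\nu^{-1}\sin(\nu\min(x,x'))\,e^{i\nu\max(x,x')},
\]
and its modulus is at most $x$. Therefore $|\hat Z(x)|\lesssim xW^{1/2}\norm{\hat F}_{H^{-2}}$. By Plancherel's theorem, the integral of $|Z|^2$ over $\{x<Cd\}$ is $\lesssim d^3X^2/W$.

We sum over the discs and divide by the length $W$ of the time interval. The result is $d^3/W=N^{-1/5}$. This is the first estimate, for a layer of width $Cd$ with any fixed $C$. Since $|\beta|\lesssim1$, it also bounds the mean of $\int|\beta|^4$ over this layer.

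\emph{The interior.} Cover the rest of $M$ by interior discs with $W=d$. Let $Z_1$ be the part of $Z$ with space-time frequencies $(\tau,\xi)$ in $\{|\tau-|\xi|^2|\le d^{-3/4}\}$, and let $Z_2=Z-Z_1$. On the frequency support of $Z_2$ we have $|\tau^2-|\xi|^4|\gtrsim d^{-3/4}(1+|\xi|^4)$. Hence $\norm{Z_2}\lesssim d^{-1/4}X$.

The function $Z_1$ is an integral of modulated free Schr\"odinger waves, with modulation $\tau-|\xi|^2$. Strichartz's estimate $\norm{e^{-it\Delta}f}_{L^4(\R\times\R^2)}\lesssim\norm f$ \cite{St} and the Cauchy--Schwarz inequality give $\norm{Z_1}_{L^4}\lesssim d^{-3/8}X$.

Since $|Z|\lesssim1$, we have $|Z|^4\lesssim|Z_1|^4+|Z_2|^2$. So the integral of $|\beta|^4$ over the interior discs and a time interval of length $d$ is
\[
\lesssim\sum\big(d^{-3/2}X^4+d^{-1/2}X^2\big)\lesssim d^{1/2}.
\]
Its mean in time is therefore $\lesssim d^{-1/2}=N^{-1/20}$. Undoing the dilation gives the second estimate.
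\end{proof}

\end{document}
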